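\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nbar}{\overline{\mathbb{N}}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Nbf}{\mathbf{N}}
\newcommand{\tbf}{\mathbf{t}}
\newcommand{\pbf}{\mathbf{p}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bO}{\boldsymbol{0}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Wc}{\mathcal{W}_{c}}
\newcommand{\Eel}{\mathcal{E}_{\mathrm{el}}}
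\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\Wrm}{\mathrm{W}}
\newcommand{\Crm}{\mathrm{C}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Disl}{\mathrm{Disl}}
\newcommand{\Surf}{\mathrm{Surf}}
\newcommand{\Slip}{\mathrm{Slip}}
\newcommand{\Diss}{\mathrm{Diss}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Sweep}{\mathrm{Sweep}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wkto}{\overset{*}{\rightharpoonup}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\maxc}[1]{\Vert #1\Vert_{\mathrm{L}^{\infty}_{c}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
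\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Homogenisation via Slip Surfaces]{Homogenisation of Dislocation-Driven Elasto-Plastic Evolutions via Slip Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence, homogenisation and recovery theorems of Bonicatto, Rindler and Turnbull [arXiv:2410.02906] for rate-independent elasto-plastic evolutions driven by dislocations. The proof needs no approximation theory for space-time currents. A linear change of variables splits off the elastic problem, and stability then depends only on the surfaces that the dislocations can sweep. These surfaces have codimension one, so they can be made discrete by rounding a function of bounded variation.
\end{abstract}

\maketitle

\section{Introduction}

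A crystal deforms plastically when the line defects of its lattice, the dislocations, move through it~\cite{HB}. There are far too many of these lines to follow one at a time, so continuum theories replace them by fields. To justify such a theory, one would like to show that its evolutions are the limits of evolutions of individual lines as the lines become more numerous and their weight shrinks.

Bonicatto, Rindler and Turnbull~\cite{BRT} did this for the small-strain, rate-independent version of the Small-Distortion Geometric Model~\cite{Rin26}, which builds on~\cite{HR}. In this model, moving dislocations are described by $2$-currents in space-time. These are integral currents divided by $n$ for lines of weight $1/n$, and normal currents for fields. Evolutions are energetic solutions in the sense of~\cite{MT,MR}. The proof in~\cite{BRT}, which is the only one we know of, works by approximating space-time currents. It relies on the connectivity theory of~\cite{Rin23,BRTc} and on the strict approximation theorems for trajectories developed in the companion paper~\cite{BRTs}.

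Here we prove the four main theorems of~\cite{BRT}, for the same notion of solution, without using any result of these papers:
\begin{itemize}
\item \textit{Existence (Theorems~\ref{tm:Exist} and~\ref{tm:Field}):} Stable initial data generate energetic solutions. One argument, with one limit passage, covers both lines and fields.
\item \textit{Homogenisation (Theorem~\ref{tm:Hom}):} Limits of approximate discrete solutions with weights $1/n(j)\to0$ and vanishing errors are field solutions. The divisibility condition on $n(j)$ in~\cite{BRT} is not needed.
\item \textit{Recovery (Theorem~\ref{tm:Rec}):} Every field solution is such a limit, with convergence of the energies and dissipations. The weights may be prescribed.
\end{itemize}

The proof rests on three observations. First, a substitution $u=v+Lp$ with $L$ linear separates the energy into an ordinary elastic energy of $v$ and a term that does not involve $v$. Second, in the stability condition a trajectory may be replaced by the surface it sweeps in $\R^3$. Stability of a dislocation system is therefore measured by a single number, its \emph{stability defect}, and homogenisation becomes the lower semicontinuity of this number. Third, a normal surface with integral boundary has the form $P+Dg$ with $P$ integral and $g\in\BV(\R^3)$. Rounding $g$ makes it integral without changing the boundary or increasing the mass.

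Several ingredients have a history. The rounding is the codimension-one argument of Federer~\cite[5.10]{Fed74} and Hardt and Pitts~\cite{HP}. In~\cite{BRT}, Federer's result corrects the initial value of an approximating trajectory, whereas we round the entire competitor. Approximating a divergence-free field by long closed-up flow lines goes back to Smirnov~\cite{Smi}; see also~\cite{BB}. The passage from surfaces to Lipschitz trajectories is a variant of~\cite[Theorem~5.4]{Rin23} and of the Lipschitz approximation in~\cite{BRTs}. Dissipation by swept area appears in~\cite{SVG}. The operator $L$ is a linear form of the corrector in~\cite[Section~4.3]{BRT}, and the Lipschitz contraction of $\Ob$ and the staircase interpolants also have counterparts there. Time-incremental minimisation and mutual recovery sequences are the standard tools of~\cite{MT,MRS,MR}. We prove the versions that we need.

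The method is specific to the small-strain model. It does not reprove the general theorems of~\cite{BRTs}, and it does not apply at large strain~\cite{Rin25}, where the order in which slips occur matters.

\section{Standing Assumptions}\label{s:Ass}

The data are those of~\cite{BRT}.
\begin{enumerate}
\item[\textbf{A1.}] \textbf{Geometry:} $\Omega\subset\R^3$ is a bounded contractible domain of class $\Crm^1$, the time horizon is $T>0$, and $\Bcal=\{\pm b_1,\dots,\pm b_m\}$ is the set of Burgers vectors. We fix a non-empty open set $H\subset\Omega$, a vector $h_0\in\R^3$ and a non-zero $\chi\in\Crm^\infty_c(\Omega;[0,1])$.
\item[\textbf{A2.}] \textbf{Energetics:} The quadratic form $|A|_\Ebb^2:=A:\Ebb A$ on $\R^{3\times3}$ comes from a symmetric tensor $\Ebb$, depends only on $\sym A$, and is positive definite on symmetric matrices. For $b\in\Bcal$, $\psi^b=\psi^{-b}$ is a norm on $\bigwedge_1\R^3$ and $\phi^b=\phi^{-b}$ is a norm on $\bigwedge_2\R^3$. The load is $f\in\Crm^1([0,T];\Lrm^\infty(\Omega;\R^3))$. The hardening function $h\colon[0,\infty)\to[0,\infty)$ is continuous and increasing, with $h(s)\ge C^{-1}s^q-C$ for some $q>1$.
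\end{enumerate}
Constants $C$ depend only on these data unless we say otherwise. The existence theorems use one further condition, (A3) in Section~\ref{s:Load}.

\section{Slip Trajectories and Slip Surfaces}

\subsection{Currents}
We use the calculus of products, slices and Lipschitz pushforwards from~\cite[Chapter~4]{Fed69}. Currents have compact support, $\M$ is the mass, $\Nbf(Y):=\M(Y)+\M(\partial Y)$, and a \textbf{cycle} is a normal current without boundary. The projections of $\R\times\R^3$ onto time and space are $\tbf$ and $\pbf$. Weak$^*$ convergence is metrisable on mass-bounded sets of currents in $\Ob$, which justifies the diagonal arguments below.

For $n\in\N$, a current $Y$ is \textbf{$n$-discrete} if $nY$ is integral. To treat lines and fields together, we call every normal current \textbf{$\infty$-discrete} and put $\Nbar:=\N\cup\{\infty\}$. For a norm $\phi$ we write $\M_\phi(Y):=\int\phi(\vec Y)\dd\Vert Y\Vert$. We say that $Y_j\to Y$ \textbf{strictly} if $Y_j\wkto Y$ and $\M(Y_j)\to\M(Y)$.

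Besides basic facts on $\BV$ functions~\cite{AFP}, we use three classical theorems.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} \cite[4.2.16, 4.2.17]{Fed69} Fix $n\in\Nbar$. An $\Nbf$-bounded sequence of $n$-discrete currents in a fixed compact set has a subsequence converging weakly$^*$ to an $n$-discrete current.
\item\label{T2} \cite[4.2.20]{Fed69} Given an integral current $R$ in $\R^3$ and $\eps>0$, there are an integral polyhedral chain $P$ and a bi-Lipschitz $\Crm^1$-diffeomorphism $\Theta$ of $\R^3$ such that $\Nbf(R-\Theta_*P)\le\eps$ and $\Theta_*P$ is supported within distance $\eps$ of the support of $R$.
\item\label{T3} \cite[Theorems~2.38, 2.39]{AFP} On currents in $\Ob\subset\R^3$, $\M_\phi$ is weakly$^*$ lower semicontinuous and strictly continuous.
\end{enumerate}

\subsection{Dislocations, Surfaces, and Trajectories}
A \textbf{system} is a family $(Y^b)_{b\in\Bcal}$ of currents with $Y^{-b}=-Y^b$. Operations on systems act componentwise. Constructions are carried out for $b_1,\dots,b_m$ and extended by this sign rule.

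Let $\Disl_n$ be the group of systems of $n$-discrete $1$-cycles in $\Ob$, and let $\Surf_n$ be the group of systems of $n$-discrete $2$-currents in $\Ob$. The \textbf{core energy} of $\bT\in\Disl_\infty$ and the \textbf{cost} of $\bR\in\Surf_\infty$ are
\[
\Wc(\bT):=\frac12\sum_{b\in\Bcal}\M_{\psi^b}(T^b),\qquad
\Dcal(\bR):=\frac12\sum_{b\in\Bcal}\M_{\phi^b}(R^b).
\]
Both are norms equivalent to the total mass.

A \textbf{slip trajectory} on $[0,\tau]$ is a system $\bS$ of normal $2$-currents in $[0,\tau]\times\Ob$ with no boundary in $(0,\tau)\times\R^3$. Thus $\partial\bS=\delta_\tau\times\partial^+\bS-\delta_0\times\partial^-\bS$ with $\partial^\pm\bS\in\Disl_\infty$. Let $\bS(t)$ be the projection to $\R^3$ of the slice at time $t$. We abbreviate $\bS\res I:=\bS\res(I\times\R^3)$ and set
\[
\Diss(\bS;I):=\frac12\sum_{b\in\Bcal}\int_{I\times\R^3}\phi^b(\pbf\vec S^b)\dd\Vert S^b\Vert,\qquad
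\maxc{\bS}:=\esssup_{t}\Wc(\bS(t)).
\]
The \textbf{dissipation} $\Diss(\bS):=\Diss(\bS;[0,\tau])$ is a supremum of linear functionals of $\bS$, so it is subadditive and weakly$^*$ lower semicontinuous. The same holds for $\Diss(\bS;I)$ as a function of $\bS\res I$.

The trajectory is \textbf{Lipschitz} if it has no mass at the times $0$ and $\tau$, $\maxc{\bS}<\infty$, and $t\mapsto\Diss(\bS;(0,t))$ is Lipschitz. All three conditions hold if the measures $\tbf_\#\Vert S^b\Vert$ have bounded densities. We write $\Slip_n(\bT)$ for the set of $n$-discrete Lipschitz slip trajectories on $[0,1]$ with $\partial^-\bS=\bT$. (In~\cite{BRT} our subscript $n$ is written $1/n$, and the case $n=\infty$ carries a bar or no subscript.)

The \textbf{surface swept} up to time $t$ is $\bR_{\bS}(t):=\pbf_*(\bS\res[0,t])$. For $s<t$ it satisfies
\begin{equation}\label{e:Swept}
\Dcal(\bR_{\bS}(t))\le\Diss(\bS;[0,t]),\qquad
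\Dcal(\bR_{\bS}(t)-\bR_{\bS}(s))\le\Diss(\bS;(s,t]),
\end{equation}
and $\partial^+\bS=\partial^-\bS+\partial\bR_{\bS}(\tau)$. If $\bS$ is $n$-discrete, we call $t\in(0,\tau)$ \textbf{regular} if $\bS$ has no mass at time $t$ and
\[
\bR_{\bS}(t)\in\Surf_n,\qquad \bS(t)=\partial^-\bS+\partial\bR_{\bS}(t),\qquad \Wc(\bS(t))\le\maxc{\bS}.
\]
Almost every time is regular, by slicing. By~\eqref{e:Swept}, $\bR_{\bS}$ is $\Dcal$-continuous at regular times.

The slices and swept surfaces determine $\bS$. Indeed, let $\alpha(s)$ and $\omega(s)$ be a $1$-form and a $2$-form on $\R^3$ depending smoothly on $s$. For each component and each $t\in[0,\tau]$,
\begin{equation}\label{e:Rep}
\langle S\res[0,t],d\tbf\wedge\alpha+\omega\rangle
=\int_0^t\langle S(s),\alpha(s)\rangle-\langle R_S(s),\dot\omega(s)\rangle\dd s+\langle R_S(t),\omega(t)\rangle .
\end{equation}
The term in $\alpha$ is the slicing formula. The terms in $\omega$ follow from Fubini's theorem after writing $\omega(s)=\omega(t)-\int_s^t\dot\omega$.

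Finally, take $\bT\in\Disl_n$, times $0=t_0<\dots<t_N=\tau$ and surfaces $\bR_0,\dots,\bR_N\in\Surf_n$, and put $\bR_{-1}:=\bO$. The associated \textbf{staircase} is
\[
\bS:=\sum_{i=0}^{N}\delta_{t_i}\times(\bR_i-\bR_{i-1})+\sum_{i=0}^{N-1}\cur{t_i,t_{i+1}}\times(\bT+\partial\bR_i).
\]
It is an $n$-discrete slip trajectory with $\partial^-\bS=\bT$ and $\bR_{\bS}(\tau)=\bR_N$. Moreover, $\bR_{\bS}=\bR_i$ on $[t_i,t_{i+1})$ and $\Diss(\bS;[0,t])=\sum_{t_i\le t}\Dcal(\bR_i-\bR_{i-1})$.

\subsection{Cones and Fillings}
Let $\Phi_s$ be the flow of a smooth, compactly supported vector field that points strictly into $\Omega$ along $\partial\Omega$. Then $\Phi_s(\Ob)\subset\Omega$ for $s>0$.

\begin{lemma}\label{lm:Retract}
There is a Lipschitz retraction $r\colon\R^3\to\Ob$.
\end{lemma}

\begin{proof}
Following the flow until it first meets $\Ob$ defines a Lipschitz retraction $\rho$ of a neighbourhood $U$ onto $\Ob$. The flow also deforms $\Ob$ into the contractible set $\Omega$, so there is a homotopy $\Gamma\colon[0,1]\times\Ob\to\Ob$ from the identity to a constant. Let $\zeta\colon\R^3\to[0,1]$ be continuous, equal to $0$ near $\Ob$ and equal to $1$ outside a compact subset of $U$. Then $\Gamma(\zeta,\rho)$ extends by a constant to a continuous map $\R^3\to\Ob$ that equals $\rho$ near $\Ob$. Mollifying it away from $\Ob$ gives a Lipschitz map $r_1\colon\R^3\to U$ that is the identity on $\Ob$. Take $r:=\rho\circ r_1$.
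\end{proof}

For a cycle $Z$ of dimension $1$ or $2$ within distance $1$ of $\Ob$, let $\Cone(Z)$ be the pushforward of $\cur{0,1}\times Z$ under $(t,x)\mapsto r(tx)$. This current lies in $\Ob$, is $n$-discrete if $Z$ is, and satisfies
\[
\partial\,\Cone(Z)=r_*Z,\qquad \M(\Cone(Z))\le C\,\M(Z).
\]
Recall that $r_*$ fixes normal currents in $\Ob$.

\begin{lemma}\label{lm:Fill}
Let $Z_j\wkto0$ be $1$-cycles in $\Ob$ of bounded mass. Then $Z_j=\partial Q_j$ for normal currents $Q_j$ in $\Ob$ with $\M(Q_j)\to0$.
\end{lemma}

\begin{proof}
Let $Z_j^\eps$ be the mollification of $Z_j$ at scale $\eps<1$. Averaging the linear homotopies between $Z_j$ and its translates gives a normal current $B$ with $\partial B=Z_j-Z_j^\eps$ and $\M(B)\le\eps\M(Z_j)$. So $r_*B+\Cone(Z_j^\eps)$ has boundary $Z_j$ and mass at most $C(\eps\M(Z_j)+\M(Z_j^\eps))$. For fixed $\eps$, the densities of $Z_j^\eps$ tend to zero pointwise and boundedly, so $\M(Z_j^\eps)\to0$. Let $\eps=\eps_j\to0$ slowly.
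\end{proof}

\subsection{From Surfaces to Trajectories}

\begin{proposition}\label{pp:Sweep}
Let $n\in\Nbar$, $\bT\in\Disl_n$, $\bR\in\Surf_n$ and $\eps>0$. Then there is $\bS\in\Slip_n(\bT)$ with
\[
\partial^+\bS=\bT+\partial\bR,\qquad \Dcal(\pbf_*\bS-\bR)\le\eps,\qquad \Diss(\bS)\le\Dcal(\bR)+\eps .
\]
For $n=\infty$ one may take $\eps=0$.
\end{proposition}

\begin{proof}
For $n=\infty$, average over the time at which the slip occurs:
\[
\bS:=\int_0^1\Big(\cur{0,s}\times\bT+\delta_s\times\bR+\cur{s,1}\times(\bT+\partial\bR)\Big)\dd s .
\]
The measures $\tbf_\#\Vert S^b\Vert$ have bounded densities, $\pbf_*\bS=\bR$, and $\Diss(\bS)\le\Dcal(\bR)$.

For finite $n$ we may multiply by $n$ and treat one component. So let $Z$ be an integral $1$-cycle and $R$ an integral $2$-current in $\Ob$, and let $\phi$ be the corresponding norm. Given a Lipschitz map $G\colon\R^3\to\Ob$, a point $a$ and an integral $1$-cycle $Y$, define
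\[
\Sweep(G,a,Y):=\Psi_*(\cur{0,1}\times Y),\qquad \Psi(t,x):=\big(t,G(a+t(x-a))\big).
\]
This integral current has boundary $\delta_1\times G_*Y$. The time marginal of its mass has bounded density, because $\Psi$ is Lipschitz near $[0,1]\times\operatorname{supp}Y$ and preserves time.

By~\ref{T2}, with $\eps<1$, write $R=Q+E$ with $Q=\Theta_*P$ and $\Nbf(E)\le\eps$. Here $P=\sum_im_i\cur{\sigma_i}$ with $m_i\in\N$ and non-overlapping oriented triangles $\sigma_i$. Let $a_i$ be the barycentre of $\sigma_i$ and set
\[
S:=\cur{0,1}\times Z+\sum_im_i\,\Sweep(r\circ\Theta,a_i,\partial\cur{\sigma_i})+\Sweep(r,0,\partial E).
\]
This is an integral Lipschitz trajectory from $Z$ to $Z+r_*\partial Q+r_*\partial E=Z+\partial R$. The map $(t,x)\mapsto a_i+t(x-a_i)$ sends $(0,1)\times\partial\sigma_i$ once over $\sigma_i$. Hence
\[
\pbf_*S=r_*Q+\Cone(\partial E)=R-r_*E+\Cone(\partial E),
\]
and $\M(\pbf_*S-R)\le C\eps$.

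The first term of $S$ does not dissipate, and the last has mass at most $C\eps$. By a change of variables, the middle term dissipates at most
\[
\sum_im_i\int_{\sigma_i}\phi\big({\textstyle\bigwedge_2}D(r\circ\Theta)\,\vec\sigma_i\big)\dd\Hcal^2
\le\M_\phi(Q)+C\,\Vert Q\Vert(\R^3\setminus\Ob).
\]
For the inequality, we used the area formula for the injective map $\Theta$. We also used that the tangential derivatives of $r\circ\Theta$ and $\Theta$ agree almost everywhere on $\sigma_i\cap\Theta^{-1}(\Ob)$, where these maps coincide. Since $Q=R-E$ and $R$ lies in $\Ob$, the right-hand side is at most $\M_\phi(R)+C\eps$. It remains to adjust $\eps$.
\end{proof}

\subsection{From Fields to Lines}

\begin{lemma}\label{lm:Loops}
For every $1$-cycle $Z$ in $\Ob$ there are $n$-discrete cycles $Z_n$ in $\Ob$, $n\in\N$, with $Z_n\to Z$ strictly.
\end{lemma}

\begin{proof}
Pushing $Z$ forward by $\Phi_s$ with small $s$ and then mollifying approximates it strictly. By a diagonal argument, we may therefore assume that $Z$ is given by a divergence-free field $z\in\Crm^\infty_c(\Omega;\R^3)$. Fix $\ell>0$ and let $c_x\colon[0,\ell]\to\Omega$ be the flow line of $z$ starting at $x$. The flow preserves $\Omega$ and Lebesgue measure, so
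\[
Z=\frac1\ell\int_\Omega\cur{c_x}\dd x,\qquad \M(Z)=\frac1\ell\int_\Omega\operatorname{length}(c_x)\dd x .
\]
Take an equidistributed sequence $(x_i)$ in $\Omega$ and put $Y_n:=\frac1n\sum_{i\le n|\Omega|/\ell}\cur{c_{x_i}}$. Then $Y_n\wkto Z$ and $\limsup_n\M(Y_n)\le\M(Z)$. Close each arc with the image under $r$ of the segment joining its endpoints. This changes $Y_n$ by at most $C/\ell$ in mass and produces an $n$-discrete cycle in $\Ob$. Let $\ell=\ell_n\to\infty$ slowly and use the lower semicontinuity of the mass.
\end{proof}

\begin{lemma}\label{lm:Round}
Let $n\in\N$ and let $R$ be a normal $2$-current in $\Ob$ with $n$-discrete boundary. Then there is an $n$-discrete current $R'$ in $\Ob$, which we call a \textbf{rounding} of $R$, such that, for all smooth $2$-forms $\omega$,
\[
\partial R'=\partial R,\qquad \M(R')\le\M(R),\qquad |\langle R'-R,\omega\rangle|\le\frac1n\int_\Omega|d\omega|\dd x .
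\]
\end{lemma}

\begin{proof}
By scaling, assume $n=1$. The current $P:=\Cone(\partial R)$ is integral, and the cycle $R-P$ bounds $\Cone(R-P)$. Normal $3$-currents in $\R^3$ are $\BV$ functions~\cite[4.5.7]{Fed69}. Identifying $2$-vectors with vectors by the Hodge star, we can therefore write
\[
R=P+Dg,\qquad P=k\,\nu\,\Hcal^2\res\Sigma .
\]
Here $g\in\BV(\R^3)$ vanishes outside $\Ob$, the set $\Sigma$ is countably rectifiable with unit normal $\nu$, and $k$ is integer-valued.

For $\theta\in(0,1)$ put $g_\theta:=\lfloor g+\theta\rfloor$. This function vanishes outside $\Ob$, and $|g_\theta-g|<1$. Since $\{g_\theta\ge i\}=\{g\ge i-\theta\}$ for $i\in\mathbb Z$, the coarea formula gives
\begin{equation}\label{e:Coarea}
\int_0^1|Dg_\theta|(A)\dd\theta=|Dg|(A)\qquad\text{for Borel sets }A\subset\R^3 .
\end{equation}
So, for almost every $\theta$, the current $R_\theta:=P+Dg_\theta$ is integral and has the first and third properties. We claim that $\int_0^1\M(R_\theta)\dd\theta=\M(R)$. The lemma then follows by choosing a suitable $\theta$.

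On $\R^3\setminus\Sigma$ the claimed identity is~\eqref{e:Coarea}. On $\Sigma$ we have $Dg=(g^+-g^-)\nu\,\Hcal^2$, where $g^\pm$ are the one-sided traces~\cite[Theorem~3.77]{AFP}. The traces of $g_\theta$ are $\lfloor g^\pm+\theta\rfloor$ whenever $g^\pm+\theta\notin\mathbb Z$. Hence, for almost every $(x,\theta)\in\Sigma\times(0,1)$, the multiplicities of $R$ and $R_\theta$ are
\[
\mu=k+g^+-g^-,\qquad \mu_\theta=k+\lfloor g^++\theta\rfloor-\lfloor g^-+\theta\rfloor .
\]
We have $\int_0^1\mu_\theta\dd\theta=\mu$ and $|\mu_\theta-\mu|<1$. As $\mu_\theta$ is an integer, $\mu\ge0$ forces $\mu_\theta\ge0$, and $\mu\le0$ forces $\mu_\theta\le0$. Thus $\int_0^1|\mu_\theta|\dd\theta=|\mu|$. Integrating over $\Sigma$ proves the claim.
\end{proof}

The next result transfers a competitor from a limit to the approximating systems.

\begin{proposition}\label{pp:Transfer}
Suppose that
\begin{equation}\label{e:nj}
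\text{either $n_j=n\in\Nbar$ for all $j$,}\qquad\text{or $n_j\in\N$ and $n_j\to n=\infty$.}
\end{equation}
Let $\bT_j\in\Disl_{n_j}$ have bounded core energies and converge weakly$^*$ to $\bT\in\Disl_n$. For every $\bR\in\Surf_n$ there are $\bR_j\in\Surf_{n_j}$ with
\[
\bR_j\wkto\bR,\qquad \Dcal(\bR_j)\to\Dcal(\bR),\qquad \Wc(\bT_j+\partial\bR_j)\to\Wc(\bT+\partial\bR).
\]
\end{proposition}

\begin{proof}
Choose $\bT_j'\in\Disl_{n_j}$ converging strictly to $\bT+\partial\bR$. In the first case of~\eqref{e:nj} take the constant sequence, and in the second use Lemma~\ref{lm:Loops}. Lemma~\ref{lm:Fill} gives $\bQ_j\in\Surf_\infty$ with
\[
\partial\bQ_j=\bT_j'-\bT_j-\partial\bR,\qquad \Dcal(\bQ_j)\to0 .
\]
In the first case, let $\bR_j$ be the sum of $\bR$ and a rounding of $\bQ_j$ (or of $\bQ_j$ itself if $n=\infty$). In the second case, $\partial(\bR+\bQ_j)=\bT_j'-\bT_j$ is $n_j$-discrete, and we let $\bR_j$ be a rounding of $\bR+\bQ_j$. Either way, $\bT_j+\partial\bR_j=\bT_j'$ and $\bR_j\to\bR$ strictly. Now apply~\ref{T3}.
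\end{proof}

\section{Displacement, Distortion, and Decoupling}

\subsection{States and Energy}
A \textbf{plastic distortion} is a measure $p\in\Mcal(\Ob;\R^{3\times3})$ whose distributional curl in $\R^3$ is a measure. We write $\Vert\cdot\Vert$ for the total variation on $\Ob$. The pair $(p,\bT)$ is \textbf{consistent} if $\curl p=\frac12\sum_bb\otimes T^b$. For a system of $2$-currents of finite mass, set
\[
\pi\bR:=\frac12\sum_{b\in\Bcal}b\otimes\star R^b .
\]
Then $\Vert\pi\bR\Vert\le C\Dcal(\bR)$ and $\curl\pi\bR=\frac12\sum_bb\otimes\partial R^b$. So $(p+\pi\bR,\bT+\partial\bR)$ is consistent whenever $(p,\bT)$ is consistent and $\bR\in\Surf_\infty$. A slip trajectory acts on distortions by $\bS_\gg p:=p+\pi(\pbf_*\bS)$.

The definition of the energy uses the following fact~\cite[Theorem~4.1]{GM}. For each plastic distortion $p$ there is exactly one weak solution $\beta=\beta[p]\in\Lrm^{3/2}(\Omega;\R^{3\times3})$ of
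\begin{equation}\label{e:Beta}
\operatorname{div}\Ebb\beta=0,\quad\curl\beta=\curl p\quad\text{in }\Omega,\qquad
(\Ebb\beta)\nu_\Omega=0\quad\text{on }\partial\Omega,\qquad \skw\int_\Omega\beta=0,
\end{equation}
and $\Vert\beta\Vert_{\Lrm^{3/2}}\le C\Vert\curl p\Vert$. The \textbf{free distortion} is $\fr[Du-p]:=Du-p\res\Omega+\beta[p]$.

For $a\in\R^3$, let $\BV_a$ be the set of $u\in\BV(\Omega;\R^3)$ with $\int_Hu\dd x=a$ and $\skw\int_\Omega\chi\dd Du=0$. The \textbf{state space} $\Qcal_n$ consists of the triples $(u,p,\bT)$ for which $u\in\BV_{h_0}$, $\bT\in\Disl_n$, the pair $(p,\bT)$ is consistent, and $\sym\fr[Du-p]\in\Lrm^2$. The \textbf{energy} is
\[
\Ecal(t,u,p,\bT):=\frac12\int_\Omega|\sym\fr[Du-p]|_\Ebb^2\dd x-\langle f(t),u\rangle+h(\Wc(\bT)).
\]

\subsection{Splitting off the Elastic Problem}

\begin{lemma}\label{lm:L}
For each plastic distortion $p$ there is a unique $Lp\in\BV_0$ with
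\[
\sym D(Lp)=\sym(p\res\Omega-\beta[p]).
\]
The map $L$ is linear, and $\Vert Lp\Vert_{\BV}\le C(\Vert p\Vert+\Vert\curl p\Vert)$. If $p_j\wkto p$ as measures and $\Vert\curl p_j\Vert$ is bounded, then $Lp_j\wkto Lp$ in $\BV$, and in particular strongly in $\Lrm^1$.
\end{lemma}

\begin{proof}
The measure $p\res\Omega-\beta[p]$ is curl-free in the simply connected domain $\Omega$, so it is the derivative of a $\BV$ map. Exactly one infinitesimal rigid motion can be added to this map to bring it into $\BV_0$. This gives existence and uniqueness, hence linearity, and the bound follows from Poincar\'e's inequality. For the last assertion, the sequences $\beta[p_j]$ and $Lp_j$ are bounded. Their subsequential weak limits satisfy the linear conditions that characterise $\beta[p]$ and $Lp$.
\end{proof}

Put $\Lambda:=L\pi$. For $\bR\in\Surf_\infty$, Lemma~\ref{lm:L} gives
\begin{equation}\label{e:Lambda}
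\Vert\Lambda\bR\Vert_{\BV}\le C\big(\Dcal(\bR)+\Wc(\partial\bR)\big).
\end{equation}
It also shows that $\Lambda$ maps $\Nbf$-bounded, weakly$^*$ convergent sequences to $\Lrm^1$-convergent ones.

Let $V:=\BV_{h_0}\cap\Wrm^{1,2}(\Omega;\R^3)$ and
\[
\Eel(t,v):=\frac12\int_\Omega|Dv|_\Ebb^2\dd x-\langle f(t),v\rangle .
\]
By the definition of $L$, we have $\sym\fr[Du-p]=\sym D(u-Lp)$. By Korn's inequality, a $\BV$ map whose symmetric gradient is in $\Lrm^2$ belongs to $\Wrm^{1,2}$. So, for a consistent pair $(p,\bT)$ with $\bT\in\Disl_n$, we have $(u,p,\bT)\in\Qcal_n$ if and only if $v:=u-Lp\in V$. In that case
\begin{equation}\label{e:Split}
\Ecal(t,u,p,\bT)=\Eel(t,v)+h(\Wc(\bT))-\langle f(t),Lp\rangle .
\end{equation}

Again by Korn's inequality, $\Eel(t,\cdot)$ has a unique minimiser $v_*(t)$ on $V$. It is a continuous affine function of $f(t)$, so $v_*\in\Crm^1([0,T];\Wrm^{1,2})$. The Euler--Lagrange equation yields
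\begin{gather}
\gamma(t,v):=\Eel(t,v)-\Eel(t,v_*(t))\ge C^{-1}\Vert v-v_*(t)\Vert_{\Wrm^{1,2}}^2\qquad\text{for }v\in V,\label{e:Gamma}\\
\frac{\mathrm d}{\mathrm dt}\Eel(t,v_*(t))=-\langle\dot f(t),v_*(t)\rangle .\label{e:ElPower}
\end{gather}

\section{Energetic Solutions and the Stability Defect}

\subsection{Energetic Solutions}
Fix $n\in\Nbar$. A state $(u,p,\bT)\in\Qcal_n$ is \textbf{$\delta$-stable} at time $t$ if
\[
\Ecal(t,u,p,\bT)\le\Ecal(t,\hat u,\bS_\gg p,\partial^+\bS)+\Diss(\bS)+\delta
\]
for all $\bS\in\Slip_n(\bT)$ and all $\hat u$ with $(\hat u,\bS_\gg p,\partial^+\bS)\in\Qcal_n$.

\begin{definition}
Let $(u_0,p_0,\bT_0)\in\Qcal_n$ and $\delta,\eta\colon[0,T]\to\R$. Take a weakly$^*$ measurable $u\in\Lrm^\infty([0,T];\BV(\Omega;\R^3))$, a map $p\in\BV([0,T];\Mcal(\Ob;\R^{3\times3}))$ and an $n$-discrete slip trajectory $\bS$ on $[0,T]$, with $p(0)=p_0$ and $\partial^-\bS=\bT_0$. We call $(u,p,\bS)$ an \textbf{approximate $n$-discrete energetic solution} with errors $(\delta,\eta)$ and initial state $(u_0,p_0,\bT_0)$ if the following hold for all $t\in(0,T)$ outside a null set $J$:
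\begin{enumerate}
\item[\textbf{(C)}] $(u(t),p(t),\bS(t))\in\Qcal_n$.
\item[\textbf{(S)}] This state is $\delta(t)$-stable at time $t$.
\item[\textbf{(E)}] $|\Res(t)|\le\eta(t)$, where
\[
\Res(t):=\Ecal(t,u(t),p(t),\bS(t))-\Ecal(0,u_0,p_0,\bT_0)+\Diss(\bS;[0,t])+\int_0^t\langle\dot f,u\rangle\dd s .
\]
\item[\textbf{(P)}] $p(t)=p_0+\pi\bR_{\bS}(t)$.
\end{enumerate}
If $\delta=\eta=0$, we omit the word ``approximate''. A \textbf{field energetic solution} is an $\infty$-discrete energetic solution.
\end{definition}

\subsection{The Stability Defect}
For $\bT\in\Disl_n$, define the gain from sweeping $\bR$ and the \textbf{stability defect} by
\begin{align*}
G(t,\bT,\bR)&:=h(\Wc(\bT))-h(\Wc(\bT+\partial\bR))+\langle f(t),\Lambda\bR\rangle-\Dcal(\bR),\\
\Delta_n(t,\bT)&:=\sup_{\bR\in\Surf_n}G(t,\bT,\bR)\in[0,\infty].
\end{align*}

\begin{lemma}\label{lm:Defect}
A state $(u,p,\bT)\in\Qcal_n$ is $\delta$-stable at time $t$ if and only if
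\[
\gamma(t,u-Lp)+\Delta_n(t,\bT)\le\delta .
\]
\end{lemma}

\begin{proof}
Insert~\eqref{e:Split} on both sides of the stability inequality and minimise over $\hat u$. Then $\delta$-stability says that
\[
\gamma(t,u-Lp)+G(t,\bT,\pbf_*\bS)+\Dcal(\pbf_*\bS)-\Diss(\bS)\le\delta\qquad\text{for all }\bS\in\Slip_n(\bT).
\]
The last three terms on the left add up to at most $\Delta_n(t,\bT)$, by~\eqref{e:Swept}. Conversely, take $\bR\in\Surf_n$ and let $\bS$ be given by Proposition~\ref{pp:Sweep}. Then $\pbf_*\bS-\bR$ is a cycle of cost at most $\eps$. By~\eqref{e:Lambda}, the three terms add up to at least $G(t,\bT,\bR)-C\eps$.
\end{proof}

\begin{proposition}\label{pp:Semi}
Assume~\eqref{e:nj}. Let $\bT_j\in\Disl_{n_j}$ have bounded core energies and converge weakly$^*$ to $\bT\in\Disl_n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $t_j\to t$, then $\Delta_n(t,\bT)\le\liminf_j\Delta_{n_j}(t_j,\bT_j)$.
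\item If $\Wc(\bT_j)\to\Wc(\bT)$, then $\Delta_{n_j}(t,\bT_j)\le\Delta_\infty(t,\bT)+\eps_j$ with real numbers $\eps_j\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Given $\bR\in\Surf_n$, take $\bR_j$ from Proposition~\ref{pp:Transfer}. The first term of $G(t_j,\bT_j,\bR_j)$ is lower semicontinuous and the other three converge. Hence $G(t,\bT,\bR)\le\liminf_j\Delta_{n_j}(t_j,\bT_j)$.

(ii) By Lemma~\ref{lm:Fill}, $\bT_j-\bT=\partial\bQ_j$ with $\Dcal(\bQ_j)\to0$, and so $\Lambda\bQ_j\to0$ in $\Lrm^1$. For every $\bR\in\Surf_\infty$, the triangle inequality for $\Dcal$ gives
\[
G(t,\bT_j,\bR)\le G(t,\bT,\bR+\bQ_j)+\Big[h(\Wc(\bT_j))-h(\Wc(\bT))-\langle f(t),\Lambda\bQ_j\rangle+\Dcal(\bQ_j)\Big].
\]
The bracket is independent of $\bR$ and tends to zero.
\end{proof}

\subsection{Evolutions Generated by a Trajectory}
Let $(u_0,p_0,\bT_0)\in\Qcal_n$. Let $\bS$ be an $n$-discrete slip trajectory on $[0,T]$ with $\partial^-\bS=\bT_0$ and $\maxc{\bS}<\infty$. The \textbf{evolution generated by $\bS$} is given by $p(0):=p_0$ and
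\[
p(t):=p_0+\pi\bR_{\bS}(t)\quad\text{for }t>0,\qquad u(t):=v_*(t)+Lp(t)\quad\text{for regular }t .
\]
By~\eqref{e:Swept} and Lemma~\ref{lm:L}, we have $\Var(p)\le C\,\Diss(\bS)$ and, at regular times,
\begin{equation}\label{e:Generated}
\Vert u(t)\Vert_{\BV}+\Vert\sym\fr[Du(t)-p(t)]\Vert_{\Lrm^2}+\Vert p(t)\Vert\le C\big(1+\Vert p_0\Vert+\Diss(\bS)+\maxc{\bS}\big).
\end{equation}
On the set of regular times, $\Lambda\bR_{\bS}$ and $u$ are bounded in $\BV$ and continuous in $\Lrm^1$. In particular, $u$ is weakly$^*$ measurable. At these times (C) and (P) hold, and Lemma~\ref{lm:Defect} shows that (S) holds if and only if $\Delta_n(t,\bS(t))\le\delta(t)$.

To express the energy balance, put
\begin{align*}
\Fcal(t,\bR)&:=h(\Wc(\bT_0+\partial\bR))-\langle f(t),\Lambda\bR\rangle,\\
B_{\bS}(t)&:=\Fcal(t,\bR_{\bS}(t))-\Fcal(0,\bO)+\Diss(\bS;[0,t])+\int_0^t\langle\dot f,\Lambda\bR_{\bS}\rangle\dd s .
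\end{align*}
Insert~\eqref{e:Split} and~\eqref{e:ElPower} into $\Res(t)$. The terms containing $Lp_0$ cancel, and we obtain
\begin{equation}\label{e:Res}
\Res(t)=B_{\bS}(t)-\gamma(0,u_0-Lp_0).
\end{equation}
We also record that, for $\bR,\bR'\in\Surf_n$,
\begin{equation}\label{e:FG}
G(t,\bT_0+\partial\bR,\bR'-\bR)=\Fcal(t,\bR)-\Fcal(t,\bR')-\Dcal(\bR'-\bR).
\end{equation}

\begin{lemma}\label{lm:Lower}
In this setting, suppose that the initial state is $\delta$-stable at time $0$ and that $\Delta_n(t,\bS(t))=0$ for almost every $t$. Then $\Res(t)\ge-\delta$ for almost every $t$.
\end{lemma}

\begin{proof}
Let $I$ be the set of regular times at which the defect vanishes. Take $0=t_0<t_1<\dots<t_N=t$ with $t_1,\dots,t_N\in I$. Put $\bR_0:=\bO$ and $\bR_i:=\bR_{\bS}(t_i)$ for $i\ge1$. By~\eqref{e:FG},
\[
\Fcal(t_{i-1},\bR_{i-1})\le\Fcal(t_i,\bR_i)+\int_{t_{i-1}}^{t_i}\langle\dot f,\Lambda\bR_i\rangle\dd s+\Dcal(\bR_i-\bR_{i-1})+\Delta_n(t_{i-1},\bT_0+\partial\bR_{i-1}).
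\]
The last term vanishes for $i\ge2$. Sum over $i$, use~\eqref{e:Swept}, and let the mesh tend to zero. Since $\Lambda\bR_{\bS}$ is bounded and continuous on $I$, dominated convergence gives $B_{\bS}(t)\ge-\Delta_n(0,\bT_0)$. The result follows from~\eqref{e:Res} and Lemma~\ref{lm:Defect}.
\end{proof}

\subsection{The Compatible-Load Condition}\label{s:Load}
For $\bZ\in\Slip_\infty(\bO)$ with $\partial^+\bZ=\bO$, let $w(\bZ)\in\BV_0$ be determined by $\sym Dw(\bZ)=\sym(\bZ_\gg0)\res\Omega$. Since $\bZ_\gg0$ is curl-free, $\beta[\bZ_\gg0]=0$, and therefore $w(\bZ)=\Lambda(\pbf_*\bZ)$. The additional hypothesis of~\cite{BRT} is the following.
\begin{enumerate}
\item[\textbf{A3.}] There is $\lambda\in(0,1)$ such that $\langle f(t),w(\bZ)\rangle\le(1-\lambda)\Diss(\bZ)$ for all such $\bZ$ and all $t\in[0,T]$.
\end{enumerate}

\begin{lemma}\label{lm:Coercive}
Under \textup{(A3)} there is a constant $C_1$ such that, for all $t\in[0,T]$ and $\bR\in\Surf_\infty$,
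\[
\Fcal(t,\bR)+\Dcal(\bR)+C_1(1+\Wc(\bT_0))\ge\lambda\Dcal(\bR)+\Wc(\bT_0+\partial\bR)+\Wc(\bT_0).
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{pp:Sweep} with $n=\infty$, (A3) gives $\langle f(t),\Lambda\bR\rangle\le(1-\lambda)\Dcal(\bR)$ when $\partial\bR=\bO$. For general $\bR$, apply this to $\bR-\Cone(\partial\bR)$ and estimate the cone by~\eqref{e:Lambda}. This yields
\[
\langle f(t),\Lambda\bR\rangle\le(1-\lambda)\Dcal(\bR)+C\,\Wc(\bT_0+\partial\bR)+C\,\Wc(\bT_0).
\]
The superlinear growth of $h$ finishes the proof.
\end{proof}

\section{Statements of Results}

The following theorems contain those with the same numbers in~\cite{BRT}.

\begin{theorem}\label{tm:Exist}
Assume \textup{(A3)}. Let $n\in\Nbar$ and $\delta\ge0$, and let $(u_0,p_0,\bT_0)\in\Qcal_n$ be $\delta$-stable at time $0$. Then there is an approximate $n$-discrete energetic solution $(u,p,\bS)$ with errors $(0,\delta)$ and this initial state. It satisfies
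\begin{gather*}
\Var(p)+\Diss(\bS)+\Wc(\partial^-\bS)+\Wc(\partial^+\bS)\le\overline C\alpha_0,\\
\Vert u(t)\Vert_{\BV}+\Vert\sym\fr[Du(t)-p(t)]\Vert_{\Lrm^2}+\Vert p(t)\Vert+\Wc(\bS(t))\le\overline C\alpha_0\qquad\text{for }t\notin J,
\end{gather*}
where $\alpha_0:=\Ecal(0,u_0,p_0,\bT_0)+C_\lambda(1+\Vert p_0\Vert+\Wc(\bT_0))$. The constants $\overline C$ and $C_\lambda$ depend only on $\lambda$ and the data of Section~\ref{s:Ass}.
\end{theorem}

\begin{theorem}\label{tm:Hom}
Let $n(j)\in\N$ with $n(j)\to\infty$. Let $(u_j,p_j,\bS_j)$ be approximate $n(j)$-discrete energetic solutions with errors $(\delta_j,\eta_j)$ and initial states $(u_0^j,p_0^j,\bT_0^j)$. Let $(u_0,p_0,\bT_0)\in\Qcal_\infty$ be $0$-stable at time $0$. Take $u\in\Lrm^\infty([0,T];\BV(\Omega;\R^3))$, $p\in\BV([0,T];\Mcal(\Ob;\R^{3\times3}))$ and a slip trajectory $\bS$ on $[0,T]$, and assume the following.
\begin{enumerate}[label=\textup{(\roman*)}]
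\item $\delta_j(t)\to0$ and $\eta_j(t)\to0$ for almost every $t$.
\item $p_0^j\wkto p_0$, $p_j(0)\wkto p(0)$, $\bT_0^j\wkto\bT_0$, and $\Ecal(0,u_0^j,p_0^j,\bT_0^j)\to\Ecal(0,u_0,p_0,\bT_0)$.
\item $\bS_j\wkto\bS$, and $\bS_j\res[0,t]\wkto\bS\res[0,t]$ for almost every $t$.
\item $u_j(t)\wkto u(t)$ and $p_j(t)\wkto p(t)$ for almost every $t$.
\item $\Diss(\bS_j)+\maxc{\bS_j}+\esssup_t\Vert u_j(t)\Vert_{\BV}$ is bounded in $j$.
\end{enumerate}
Then $(u,p,\bS)$ is a field energetic solution with initial state $(u_0,p_0,\bT_0)$.
\end{theorem}

\begin{theorem}\label{tm:Field}
Assume \textup{(A3)}. Every element of $\Qcal_\infty$ that is $0$-stable at time $0$ is the initial state of a field energetic solution.
\end{theorem}

\begin{theorem}\label{tm:Rec}
Let $(u,p,\bS)$ be a field energetic solution with initial state $(u_0,p_0,\bT_0)$, and let $n(j)\in\N$ with $n(j)\to\infty$. Then there are a null set $J\subset[0,T]$ and approximate $n(j)$-discrete energetic solutions $(u_j,p_j,\bS_j)$, with errors $(\delta_j,\eta_j)$ and initial states $(u_0^j,p_0^j,\bT_0^j)$, such that the following hold for all $t\notin J$.
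\begin{enumerate}[label=\textup{(\roman*)}]
\item $\delta_j(t)\to0$ and $\eta_j(t)\to0$.
\item $u_0^j\wkto u_0$, $\Vert p_0^j-p_0\Vert\to0$, $\bT_0^j\wkto\bT_0$ and $\Wc(\bT_0^j)\to\Wc(\bT_0)$. Moreover,
\[
\sym\fr[Du_0^j-p_0^j]=\sym\fr[Du_0-p_0],\qquad \Ecal(0,u_0^j,p_0^j,\bT_0^j)\to\Ecal(0,u_0,p_0,\bT_0).
\]
\item $\bS_j\wkto\bS$, $\bS_j(t)\wkto\bS(t)$ and $\bS_j\res[0,t]\wkto\bS\res[0,t]$. Moreover, $\Diss(\bS_j)\to\Diss(\bS)$ and
\[
\Wc(\bS_j(t))\to\Wc(\bS(t)),\qquad \Diss(\bS_j;[0,t])\to\Diss(\bS;[0,t]).
\]
\item $u_j(t)\wkto u(t)$, $p_j(t)\wkto p(t)$ and $\sym\fr[Du_j(t)-p_j(t)]=\sym\fr[Du(t)-p(t)]$.
\item $\Var(p_j)+\Diss(\bS_j)+\Vert p_j(t)\Vert+\Vert u_j(t)\Vert_{\BV}+\Wc(\bS_j(t))$ is bounded independently of $j$ and $t$.
\end{enumerate}
\end{theorem}

\section{Existence of Energetic Solutions}

Theorem~\ref{tm:Field} is the case $n=\infty$, $\delta=0$ of Theorem~\ref{tm:Exist}, which we now prove. In this section, constants may also depend on $\lambda$.

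\subsection{Time-Incremental Solutions}
Fix $N\in\N$ and put $t_i:=iT/N$ and $\bR_0:=\bO$. For $i=1,\dots,N$, let $\bR_i$ minimise
\[
\bR\mapsto\Fcal(t_i,\bR)+\Dcal(\bR-\bR_{i-1})\qquad\text{over }\Surf_n .
\]
A minimiser exists because sublevel sets are $\Nbf$-bounded by Lemma~\ref{lm:Coercive}, so that \ref{T1}, \ref{T3} and the continuity of $\Lambda$ apply. Minimality, the triangle inequality and~\eqref{e:FG} give
\begin{equation}\label{e:IncStable}
\Delta_n(t_i,\bT_0+\partial\bR_i)=0\qquad\text{for }i\ge1 .
\end{equation}

Put $d_i:=\sum_{l=1}^i\Dcal(\bR_l-\bR_{l-1})$ and $a_i:=\Fcal(t_i,\bR_i)+d_i+C_1(1+\Wc(\bT_0))$. Comparing $\bR_i$ with $\bR_{i-1}$ yields
\begin{equation}\label{e:IncEnergy}
a_i-a_{i-1}\le-\int_{t_{i-1}}^{t_i}\langle\dot f,\Lambda\bR_{i-1}\rangle\dd s .
\end{equation}
Since $d_i\ge\Dcal(\bR_i)$, Lemma~\ref{lm:Coercive} gives
\[
a_i\ge\lambda d_i+\Wc(\bT_0+\partial\bR_i)+\Wc(\bT_0).
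\]
By~\eqref{e:Lambda}, it follows that $\Vert\Lambda\bR_i\Vert_{\Lrm^1}\le Ca_i$. Thus~\eqref{e:IncEnergy} implies $a_i\le(1+C/N)a_{i-1}$, and so $a_i\le Ca_0$.

On the other hand, \eqref{e:Split} and Lemma~\ref{lm:L} show that
\[
\Ecal(0,u_0,p_0,\bT_0)\ge h(\Wc(\bT_0))-C\big(1+\Vert p_0\Vert+\Wc(\bT_0)\big).
\]
Hence $\alpha_0\ge a_0+\Vert p_0\Vert+1$ for every sufficiently large $C_\lambda$. The staircase $\bS_N$ built from $\bT_0$, $(t_i)$ and $(\bR_i)$ therefore satisfies
\begin{equation}\label{e:StairBound}
\Diss(\bS_N)+\maxc{\bS_N}+\Wc(\partial^-\bS_N)+\Wc(\partial^+\bS_N)\le C\alpha_0 .
\end{equation}
The function $B_{\bS_N}$ is constant on each interval $[t_i,t_{i+1})$. Summing~\eqref{e:IncEnergy} shows that $B_{\bS_N}\le0$.

\subsection{Proof of Theorem~\ref{tm:Exist}}
By~\eqref{e:StairBound}, the staircases are $\Nbf$-bounded. By~\ref{T1}, a subsequence converges weakly$^*$ to an $n$-discrete slip trajectory $\bS$ with $\partial^-\bS=\bT_0$. We may assume that the measures $\sum_b\tbf_\#\Vert S_N^b\Vert$ converge weakly$^*$ as well. Whenever $t$ is not an atom of their limit, we have $\bS_N\res[0,t]\wkto\bS\res[0,t]$. Hence, for almost every $t$,
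\[
\bR_{\bS_N}(t)\wkto\bR_{\bS}(t),\qquad \bS_N(t)\wkto\bS(t),\qquad \Lambda\bR_{\bS_N}(t)\to\Lambda\bR_{\bS}(t)\ \text{ in }\Lrm^1,
\]
with bounds that are uniform in $N$ and $t$.

Lower semicontinuity shows that $\bS$ satisfies~\eqref{e:StairBound}. Together with dominated convergence, it also gives $B_{\bS}(t)\le0$ for almost every $t$. By~\eqref{e:IncStable} and Proposition~\ref{pp:Semi}(i), we have $\Delta_n(t,\bS(t))=0$ for almost every $t$.

Let $(u,p,\bS)$ be the evolution generated by $\bS$. It satisfies (C), (P) and (S) with zero error. By~\eqref{e:Res} and Lemma~\ref{lm:Lower}, $-\delta\le\Res(t)\le0$ for almost every $t$, which gives (E). The bounds follow from~\eqref{e:StairBound}, \eqref{e:Generated} and $\Var(p)\le C\,\Diss(\bS)$.\qed

\section{Homogenisation and Recovery}

\subsection{Proof of Theorem~\ref{tm:Hom}}
Assumption (ii) and the convergence $\partial\bS_j\wkto\partial\bS$ give $p(0)=p_0$ and $\partial^-\bS=\bT_0$.

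For almost every $t$, assumptions (iii) and (v) give $\bR_{\bS_j}(t)\wkto\bR_{\bS}(t)$ with bounded mass. Therefore (P) passes to the limit, and
\[
\bS_j(t)=\bT_0^j+\partial\bR_{\bS_j}(t)\wkto\bT_0+\partial\bR_{\bS}(t)=\bS(t)
\]
with uniformly bounded core energies. In particular, $\maxc{\bS}<\infty$, and $Lp_j(t)\to Lp(t)$ in $\Lrm^1$ by Lemma~\ref{lm:L}.

Put $v_j:=u_j-Lp_j$. By Lemma~\ref{lm:Defect},
\[
\gamma(t,v_j(t))+\Delta_{n(j)}(t,\bS_j(t))\le\delta_j(t)\to0 .
\]
Both terms are non-negative, so both tend to zero. By~\eqref{e:Gamma}, $v_j(t)\to v_*(t)$ in $\Wrm^{1,2}$, and hence $u(t)=v_*(t)+Lp(t)$. By Proposition~\ref{pp:Semi}(i), $\Delta_\infty(t,\bS(t))=0$. Thus $(u,p,\bS)$ agrees almost everywhere with the evolution generated by $\bS$, and it satisfies (C) and (S). Lemma~\ref{lm:Lower} gives $\Res(t)\ge0$ for almost every $t$.

For the reverse inequality, let $\Res_j$ be the residual of the $j$-th solution. In the splitting~\eqref{e:Split} of $\Ecal(t,u_j(t),p_j(t),\bS_j(t))$, the first and last terms converge and the middle one is lower semicontinuous. The initial energies converge by (ii), the dissipation is lower semicontinuous by (iii), and the integrals converge by (iv), (v) and dominated convergence. Hence $\Res(t)\le\liminf_j\Res_j(t)\le\lim_j\eta_j(t)=0$ for almost every $t$.\qed

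\subsection{Proof of Theorem~\ref{tm:Rec}}
Condition (E) and the boundedness of $u$ give an essential upper bound for $h(\Wc(\bS(t)))$. So $\maxc{\bS}<\infty$, which is a hypothesis in~\cite{BRT}, holds automatically. Enlarge the exceptional set $J$ of the solution so that it contains all non-regular times and all rational multiples of $T$ in $[0,T]$. By Lemma~\ref{lm:Defect}, for $t\notin J$,
\begin{equation}\label{e:FieldForm}
u(t)=v_*(t)+Lp(t),\qquad \Delta_\infty(t,\bS(t))=0 .
\end{equation}

\medskip\noindent\textit{The initial states.}
Lemma~\ref{lm:Loops} gives $\bT_0^j\in\Disl_{n(j)}$ converging strictly to $\bT_0$. By Lemma~\ref{lm:Fill}, $\bT_0^j-\bT_0=\partial\bQ_j$ with $\Dcal(\bQ_j)\to0$. Set
\[
p_0^j:=p_0+\pi\bQ_j,\qquad u_0^j:=u_0+\Lambda\bQ_j .
\]
Then $u_0^j-Lp_0^j=u_0-Lp_0$, so $(u_0^j,p_0^j,\bT_0^j)\in\Qcal_{n(j)}$. Conclusion (ii) follows from~\ref{T3}, Lemma~\ref{lm:L} and~\eqref{e:Split}.

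\medskip\noindent\textit{The trajectories.}
Fix $k\in\N$. For $0\le i<k$, choose $s_i^k$ in $I_i^k:=(iT/k,(i+1)T/k)\setminus J$ such that
\begin{equation}\label{e:Sample}
\Wc(\bS(s_i^k))\le\inf_{s\in I_i^k}\Wc(\bS(s))+\frac1k .
\end{equation}
Put $s_k^k:=T$, $\bR_i^k:=\bR_{\bS}(s_i^k)$ and $\bR_{-1}^k:=\bO$. By~\eqref{e:Swept}, $\sum_{i=0}^k\Dcal(\bR_i^k-\bR_{i-1}^k)\le\Diss(\bS)$.

Start from $\bR_{-1}^{k,j}:=\bO$. For $i=0,\dots,k$ in turn, apply Proposition~\ref{pp:Transfer} to the systems $\bT_0^j+\partial\bR_{i-1}^{k,j}$ and the surface $\bR_i^k-\bR_{i-1}^k$, and add the result to $\bR_{i-1}^{k,j}$. This produces $\bR_i^{k,j}\in\Surf_{n(j)}$ such that, as $j\to\infty$,
\begin{gather*}
\bR_i^{k,j}\wkto\bR_i^k,\qquad \Wc(\bT_0^j+\partial\bR_i^{k,j})\to\Wc(\bT_0+\partial\bR_i^k),\\
\Dcal(\bR_i^{k,j}-\bR_{i-1}^{k,j})\to\Dcal(\bR_i^k-\bR_{i-1}^k).
\end{gather*}
Measure the first convergence by a metric that induces weak$^*$ convergence on $\Dcal$-bounded sets. Choose $k=k(j)\to\infty$ so slowly that the errors in all three convergences, summed over $i$, tend to zero. Let $\bS_j$ be the staircase built from $\bT_0^j$, the times $iT/k$ and the surfaces $\bR_i^{k,j}$. Then
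\begin{equation}\label{e:RecBounds}
\limsup_j\Diss(\bS_j)\le\Diss(\bS),\qquad \sup_j\maxc{\bS_j}<\infty,\qquad \bR_{\bS_j}(T)\wkto\bR_{\bS}(T).
\end{equation}

Take $t\notin J$. It is regular for every $\bS_j$, and it lies in some $I_i^{k(j)}$, whose sample point tends to $t$ as $j\to\infty$. Since $\bR_{\bS}$ is continuous at $t$, we get $\bR_{\bS_j}(t)\wkto\bR_{\bS}(t)$. Taking boundaries gives $\bS_j(t)\wkto\bS(t)$. By~\eqref{e:Sample}, $\limsup_j\Wc(\bS_j(t))\le\Wc(\bS(t))$, so lower semicontinuity yields $\Wc(\bS_j(t))\to\Wc(\bS(t))$.

Formula~\eqref{e:Rep} and dominated convergence now give $\bS_j\res[0,t]\wkto\bS\res[0,t]$ for $t\notin J$ and for $t=T$. By subtraction, the restrictions to $(t,T]$ converge too. The dissipations on $[0,t]$ and on $(t,T]$ are thus both lower semicontinuous, while their sum obeys the upper bound in~\eqref{e:RecBounds}. Hence both converge. This proves (iii).

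\medskip\noindent\textit{The evolutions and their errors.}
Let $(u_j,p_j,\bS_j)$ be the evolution generated by $\bS_j$ from $(u_0^j,p_0^j,\bT_0^j)$. It satisfies (C) and (P), and (v) follows from~\eqref{e:Generated} and~\eqref{e:RecBounds}. For $t\notin J$ we have $p_j(t)\wkto p(t)$ with bounded curls, and
\[
u_j(t)-Lp_j(t)=v_*(t)=u(t)-Lp(t)
\]
by~\eqref{e:FieldForm}. Together with Lemma~\ref{lm:L}, this gives (iv).

Finally, set $\delta_j=\eta_j=0$ on $J$ and, for $t\notin J$,
\[
\delta_j(t):=\Delta_{n(j)}(t,\bS_j(t)),\qquad \eta_j(t):=|\Res_j(t)| .
\]
With these errors, (S) and (E) hold. By Proposition~\ref{pp:Semi}(ii) and~\eqref{e:FieldForm}, $\delta_j(t)$ is finite and tends to zero. By (ii)--(v), \eqref{e:Split} and dominated convergence, each term of $\Res_j(t)$ converges to the corresponding term of $\Res(t)=0$. Hence $\eta_j(t)\to0$, which proves (i).\qed

\begin{thebibliography}{99}

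\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BRT} P.~Bonicatto, F.~Rindler, and H.~Turnbull, Homogenisation of elasto-plastic evolutions driven by the flow of dislocations, arXiv:2410.02906.

\bibitem{BRTs} P.~Bonicatto, F.~Rindler, and H.~Turnbull, On the strict approximation of currents and space-time trajectories, arXiv:2610.29981.

\bibitem{BRTc} P.~Bonicatto, F.~Rindler, and H.~Turnbull, The space-time connectivity theorem for normal currents, arXiv:2510.08360.

\bibitem{BB} J.~Bourgain and H.~Brezis, New estimates for the Laplacian, the div-curl, and related Hodge systems, \emph{C. R. Math. Acad. Sci. Paris} 338 (2004), 539--543.

\bibitem{Fed69} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{Fed74} H.~Federer, Real flat chains, cochains and variational problems, \emph{Indiana Univ. Math. J.} 24 (1974), 351--407.

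\bibitem{GM} A.~Garroni and A.~Malusa, Duality arguments for linear elasticity problems with incompatible deformation fields, \emph{J. Convex Anal.} 28 (2021); arXiv:2007.07741.

\bibitem{HP} R.~Hardt and J.~Pitts, Solving Plateau's problem for hypersurfaces without the compactness theorem for integral currents, \emph{Proc. Sympos. Pure Math.} 44 (1986), 255--259.

\bibitem{HR} T.~Hudson and F.~Rindler, Elasto-plastic evolution of single crystals driven by dislocation flow, \emph{Math. Models Methods Appl. Sci.} 32 (2022); arXiv:2109.08749.

\bibitem{HB} D.~Hull and D.~J. Bacon, \emph{Introduction to Dislocations}, 5th ed., Butterworth-Heinemann, 2011.

\bibitem{MR} A.~Mielke and T.~Roub\'{\i}\v{c}ek, \emph{Rate-Independent Systems: Theory and Application}, Springer, 2015.

\bibitem{MRS} A.~Mielke, T.~Roub\'{\i}\v{c}ek, and U.~Stefanelli, $\Gamma$-limits and relaxations for rate-independent evolutionary problems, \emph{Calc. Var. Partial Differential Equations} 31 (2008), 387--416.

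\bibitem{MT} A.~Mielke and F.~Theil, On rate-independent hysteresis models, \emph{NoDEA Nonlinear Differential Equations Appl.} 11 (2004), 151--189.

\bibitem{Rin25} F.~Rindler, Energetic solutions to rate-independent large-strain elasto-plastic evolutions driven by discrete dislocation flow, arXiv:2109.14416.

\bibitem{Rin23} F.~Rindler, Space-time integral currents of bounded variation, \emph{Calc. Var. Partial Differential Equations} 62 (2023); arXiv:2109.12447.

\bibitem{Rin26} F.~Rindler, A small-distortion geometric model for elasto-plasticity in single crystals driven by the motion of dislocations, arXiv:2609.23728.

\bibitem{SVG} R.~Scala and N.~Van Goethem, Variational evolution of dislocations in single crystals, \emph{J. Nonlinear Sci.} 29 (2019), 319--344.

\bibitem{Smi} S.~K. Smirnov, Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional currents, \emph{St. Petersburg Math. J.} 5 (1994), 841--867.

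\end{thebibliography}

\end{document}
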